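\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathop{\rm tr}}
\def\cP{{\cal P}}
\def\cZ{{\cal Z}}

\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}
{\Large\bf A Variational Lower Bound for the Meander Problem}
\end{center}

\begin{abstract}
Up to subexponential factors, there are $R^{2n}$ connected meanders with $2n$ bridges, and series analysis suggests that $R\approx3.5018$. We prove that $R\ge3.495$, so that $R^2>12.215$. The best published lower bound on $R^2$ is $11.380$. The proof uses a class of planar diagrams whose generating matrix has an explicit inverse, which must be positive inside the radius of convergence of the meander series. Testing this positivity on products of $6\times6$ matrices reduces the bound to inequalities that can be checked by hand. We also obtain bounds for semi-meanders and for disconnected meanders.
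\end{abstract}

\section{Introduction}

Meanders describe the ways in which a closed curve can cross a line. They occur in combinatorics~\cite{LZ}, in models of folded polymers~\cite{FGG95} and in the analysis of algorithms for planar graphs~\cite{CDDV}. Their number grows as $R^{2n}$, where $2n$ is the number of crossings. There is a field-theoretic prediction for the power-law correction~\cite{FGG00}, and the ratio of successive meander numbers is known to converge~\cite{Arg}, but the constant $R$ has not been determined. Extrapolation of exact enumerations gives the estimate $R=3.501837(3)$, or $R^2\approx12.263$~\cite{JG}.

Harris~\cite{Har} proved that $R\ge2.970$ by counting a family of folded trees. Albert and Paterson~\cite{AP} later obtained $11.380\le R^2\le12.901$. Their upper bound has recently been lowered to $12.806$~\cite{CDDV}, while their lower bound, $R\ge3.373$, appears still to be the best in the literature. In this paper we show that $R\ge3.495$.

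The closest precedent for the method is the use of Rayleigh quotients to bound growth constants on a fixed lattice~\cite{CW}, especially with Baxter's matrix product vectors~\cite{Bax}, as in the work of Chan and Rechnitzer~\cite{CR}. Meanders have no fixed lattice, and the role of the transfer matrix will be played by a Cartier--Foata inverse~\cite{CF}, whose positivity is a form of reflection positivity~\cite{FILS}. The diagrams involved are plane bipolar orientations (see~\cite{FFNO}) with parity constraints. These are used as tools, and everything needed about them is proved below. Our contribution is the finite test of section~\ref{sec:test} and the bound obtained from it.

Section~\ref{sec:def} fixes the notation. In section~\ref{sec:wire} we introduce the diagrams, map them to meanders and derive the positivity property. Section~\ref{sec:var} turns this property into lower bounds, first with scalars and then with matrices. The results are collected in section~\ref{sec:concl}.

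\section{Definition of the growth constants}
\label{sec:def}

\subsection{Meanders}

A meander of order $n$ is a collection of disjoint simple closed curves (the ``road'') in the plane, each of which crosses an oriented line (the ``river''), with $2n$ crossings (``bridges'') in all. Meanders are counted up to deformations which preserve the bridges. Let $M^{(k)}_n$ be the number with $k$ components, and put
\be
M(x)=\sum_{n\ge1}M_n^{(1)}x^n=x+2x^2+8x^3+42x^4+\cdots,\qquad
M(x,m)=\sum_{n,k}M_n^{(k)}x^nm^k .
\ee
We write $R^{-2}$ and $R(m)^{-2}$ for their radii of convergence in $x$. It is known that $(M_n^{(1)})^{1/2n}$ converges to $R$~\cite{AP}.

\subsection{Semi-meanders}

For semi-meanders the river is a half-line, and the road may pass around its end. The corresponding growth constants per bridge are denoted by $\overline R$ and $\overline R(m)$. Every meander becomes a semi-meander when the river is stopped after the last bridge, so that
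\be
\label{eq:semi}
\overline R\ge R,\qquad \overline R(m)\ge R(m).
\ee

\section{Connected meanders and wire diagrams}
\label{sec:wire}

\subsection{Wire diagrams}

A \emph{wire} carries a label $(\mu,\nu)\in\{0,1\}^2$, consisting of a left bit and a right bit. We write $\bar\mu=1-\mu$. A \emph{word} is a finite row of wires. The empty word is denoted by $\emptyset$, and the word consisting of one wire $(0,0)$ by $o$. A \emph{block of type $(\mu,\nu)$} is a row with an odd number of wires, whose first bit is $\mu$, whose last bit is $\nu$ and whose other bits vanish:
\be
(\mu,\nu),\qquad (\mu,0)(0,0)(0,\nu),\qquad (\mu,0)(0,0)(0,0)(0,0)(0,\nu),\qquad\dots
\ee
A \emph{move} takes $k$ consecutive wires forming a block of type $(\mu,\nu)$ and replaces them by a block of type $(\bar\mu,\bar\nu)$, of any odd length $l$. It has weight $c^{(k+l)/2}$, where $c>0$. The reverse of a move is a move of the same weight.

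We draw a move as a vertex with $k$ edges entering from below and $l$ edges leaving above. A sequence of moves from $w$ to $w'$ then gives a directed graph in a strip, which we call a \emph{diagram}. Two diagrams are the same if they agree as directed plane graphs with the given boundary words. In particular, two successive moves with no common wire may be exchanged. Let $D(w,w')$ be the total weight of the diagrams from $w$ to $w'$, including the trivial one if $w=w'$. Reflection shows that $D$ is symmetric.

The bits record parities. A bounded region begins at one vertex and ends at another. Along each of its two sides, the bit facing the region starts at $0$, changes at every intermediate vertex and finishes at $0$. Hence \emph{each side of a bounded region has an odd number of edges}.

\subsection{Mapping to meanders}

Consider a diagram from $o$ to $o$ with $e$ edges. Its weight is $c^{e-1}$. Add a bottom vertex and a top vertex at the two loose ends. The vertices and regions will together be called \emph{nodes}. The bottom and top vertices and the left and right regions are the four outer nodes, and all the others are inner.

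Every bounded region has even perimeter, so the vertices can be given two colours which alternate along edges. Every inner vertex has even degree, so the regions can be given the same two colours, alternating across edges. We give the bottom vertex the colour of the left region.

Now place a crossing on each edge, and join the crossings by an arc across each corner between a vertex and a region. The four corners at the bottom and top vertices become free ends, which run to the boundary of a disc. These arcs divide the disc into cells, one for each node. An arc is called a road arc if its vertex and its region have the same colour, and a river arc otherwise. The two kinds alternate around each crossing. Thus each kind forms a family of disjoint simple curves, with exactly two free ends.

We let each inner node \emph{own} two arcs. A vertex owns its two lateral corners, which lie between the incoming and the outgoing edges. The regions at these corners are separated by an odd number of edges, so they have different colours. A bounded region owns the corners at its lowest and highest vertices. These vertices are joined by a path of odd length, so they also have different colours. It follows that every inner node owns one road arc and one river arc. No arc is owned twice, since a lateral corner is never the lowest or highest corner of its region.

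This excludes closed curves, by a count of the kind used in Temperley's bijection~\cite{KPW}. If there were a closed curve, we could choose one whose interior contains no entire closed curve of either family. Its own family does not enter the interior. The other family meets the interior in some number $j$ of disjoint chords, which cut it into $j+1$ cells. Each of these cells is an inner node and owns a different chord, which is impossible.

The road and the river are therefore single arcs. The left boundary of the diagram has odd length, because its bit starts and finishes at $0$. So the four free ends are alternately of road and river type, and $e$ is odd, say $e=2n-1$. Extend the river to a line and close the road across a fixed one of the two extensions. This gives a connected meander of order $n$, from which the two arcs can be read off again.

The two arcs in turn determine the diagram. The vertices are the cells with the same chessboard colour as the bottom cell, which gives the undirected graph. On either side of the river the cells form a tree, with the road arcs as links. Removing the free ends leaves four trees, each containing one outer node. Every inner node owns a different link of its tree. Working inwards from the leaves, we see that this must be the link pointing towards the outer node. The same argument applies with road and river exchanged. Hence the lateral corners of every vertex are determined, and the directions of all the edges follow from that of the bottom edge.

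The mapping is thus injective, and
\be
\label{eq:Doo}
D(o,o)\le\sum_{n\ge1}M_n^{(1)}c^{2n-2}<\infty\qquad\hbox{for }c<1/R .
\ee

All the other entries of $D$ are then finite too. Splitting a wire into three, either directly or after a move with $k=l=1$, produces a first wire $(0,0)$ or $(1,0)$, as we choose. One more move turns these into $(1,1)$ and $(0,1)$. Repeating this on the next wire, and so on, we can pass from $o$ to a word $wv$ which begins with any given $w$. If there is a diagram from $w$ to $w'$, we can also pass from $w'v$ back to $o$. Fix these two passages and insert an arbitrary diagram from $w$ to $w'$ between them, leaving $v$ untouched. This operation is injective and multiplies weights by a constant, so (\ref{eq:Doo}) gives $D(w,w')<\infty$.

\subsection{Positivity}

Let $c<1/R$. For the moment we allow only blocks of length at most some fixed $\Delta$, which can only decrease $D$.

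We first show that $D$ is positive semidefinite. Given a diagram, draw a random cut as follows. Start in the left region and leave it through an edge chosen uniformly from its right side. Continue in this way until the right region is reached. The process terminates, because the regions can be ordered so that each step goes forwards: it is enough to insert newly created regions between their two neighbours.

All the edges met by the cut cross it upwards, so the moves below it can be performed first. Thus a diagram from $w$ to $w'$ with a cut is the same thing as a diagram from $w$ to some word $u$, followed by a diagram from $u$ to $w'$. Suppose that the side containing the $h$th edge of the cut has $i_h$ edges below the cut and $j_h$ edges above it. The cut then has probability
\be
\prod_{h=1}^{|u|}\frac1{1+i_h+j_h}=\int_{[0,1]^{|u|}}\prod_h s_h^{i_h}\prod_h s_h^{j_h}\,ds .
\ee
The numbers $i_h$ depend only on the lower diagram, and the $j_h$ are the same functions of the reflected upper diagram. Let $\Gamma(w;u,s)$ be the total weight of the diagrams from $w$ to $u$, with the extra factor $\prod_h s_h^{i_h}$. Since the probabilities sum to one,
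\be
D(w,w')=\sum_u\int\Gamma(w;u,s)\,\Gamma(w';u,s)\,ds .
\ee
So $D$ is a Gram matrix, as required.

Next define a \emph{layer} to be a set of moves, possibly empty, acting on disjoint blocks of a word. Let
\be
K(w,w')=\sum_{{\rm layers}\ w\to w'}(-1)^{\rm number\ of\ moves}\times{\rm weight}.
\ee
This matrix is symmetric, and has finitely many non-zero entries in each row. A given diagram occurs in the product $KD$ once for each subset of those vertices whose incoming edges all start on the bottom boundary. The signs cancel unless the diagram is trivial. Hence $KD=1$, which is the Cartier--Foata identity, and $DK=1$ by symmetry.

For a finitely supported function $\psi$ on words, we now have
\be
\label{eq:pos}
\langle\psi,K\psi\rangle=\langle K\psi,D\,K\psi\rangle\ge0 .
\ee
The left-hand side does not depend on $\Delta$ once $\Delta$ exceeds the lengths of the words in the support of $\psi$. We can therefore drop the restriction on the blocks: \emph{$K$ is positive semidefinite whenever $c<1/R$}. We denote by ${\cal H}$ the complex Hilbert space obtained by completion in the inner product (\ref{eq:pos}), after factoring out null vectors. In ${\cal H}$ the empty word is a unit vector, orthogonal to all other words.

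\section{Variational method}
\label{sec:var}

Suppose that $r>R$, and put $c=1/r$. We shall derive an inequality from this assumption. Any $r$ for which the inequality fails is then a lower bound on $R$.

\subsection{Trial vectors}

Choose real $N\times N$ matrices $G$, $B$ and $H$, with $G$ and $H$ symmetric, and set
\be
X_{00}=G,\qquad X_{01}=B,\qquad X_{10}=B^\top,\qquad X_{11}=H .
\ee
For a variable symmetric matrix $T$ and a word $w=w_1\cdots w_L$, define
\be
\psi_T(w)=r^{L/2}\,TX_{w_1}TX_{w_2}\cdots TX_{w_L}T,\qquad \psi_T(\emptyset)=T .
\ee
Let $U_{\mu\nu}(T)$ be the sum of the products $X_{w_1}T\cdots TX_{w_k}$ over all blocks of type $(\mu,\nu)$. With $Q=(1-GTGT)^{-1}$, the geometric series give
\be
\label{eq:U}
U_{00}=QG,\qquad U_{01}=QB=U_{10}^\top,\qquad U_{11}=H+B^\top TQGTB .
\ee
A layer is a row of untouched wires and moves, and the weight of each move cancels the powers of $r$ on its wires. Define two linear maps on $N\times N$ matrices by
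\be
{\cal J}Z=TZT',\qquad
{\cal S}Z=r\sum_{\mu,\nu}X_{\mu\nu}ZX_{\mu\nu}^\top-\sum_{\mu,\nu}U_{\mu\nu}(T)\,Z\,U_{\bar\mu\bar\nu}(T')^\top .
\ee
For small $T$ and $T'$ the sum over layers converges absolutely, and
\be
\sum_{w,w'}K(w,w')\,\psi_T(w)\,Z\,\psi_{T'}(w')^\top=(1-{\cal JS})^{-1}{\cal J}Z\equiv{\cal F}(T,T')Z .
\ee
In particular each entry of $\psi_T$, summed in order of length, defines a vector $\Psi_{ij}(T)\in{\cal H}$ which is holomorphic near $T=0$. Writing $e_{jl}$ for the matrix units, and taking the inner product to be linear in its first argument, we have
\be
\label{eq:gram}
\bigl\langle\Psi_{ij}(T),\Psi_{kl}(\overline{T'})\bigr\rangle_{\cal H}=\bigl[{\cal F}(T,T')e_{jl}\bigr]_{ik} .
\ee

We need (\ref{eq:gram}) beyond the region where the series converge. Call a real $T$ \emph{regular} if $1-GTGT$ is invertible and $1-{\cal JS}$ is invertible at $T'=T$. Consider a compact path of regular points starting at $0$. There is a $\rho>0$ such that ${\cal F}$ is holomorphic and uniformly bounded in the polydisc of radius $\rho$ about $(T_0,T_0)$, for every $T_0$ on the path.

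Suppose that $\Psi$ has been continued to a neighbourhood of $T_0$, with (\ref{eq:gram}) still valid. For a multi-index $\kappa$, the squared norm of the $\kappa$th Taylor coefficient of $\Psi_{ij}$ is the $(\kappa,\kappa)$th Taylor coefficient of an entry of ${\cal F}$. By Cauchy's estimate this is $O(\rho^{-2|\kappa|})$. So the Taylor series of $\Psi$ converges in the whole polydisc of radius $\rho$, and (\ref{eq:gram}) holds there. In finitely many steps, $\Psi$ is continued along the path. This is the usual propagation of positivity for analytic kernels~\cite{BS}.

If $T$ is regular and invertible, then ${\cal F}(T,T)=\cP_T^{-1}$, where
\be
\cP_TZ=T^{-1}ZT^{-1}-{\cal S}Z\qquad(T'=T).
\ee
We shall use two consequences of (\ref{eq:gram}) at the points of such a path. By the Cauchy--Schwarz inequality,
\be
\label{eq:cs}
\bigl|[\cP_T^{-1}e_{jl}]_{ik}\bigr|\le\sum_{a,b}\|\Psi_{ab}(T)\|^2=\tr\bigl(\cP_T^{-1}I\bigr),
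\ee
where $I$ is the unit matrix. Also, the component of $\Psi_{11}$ along the empty word remains equal to $T_{11}$ under continuation, so
\be
\label{eq:empty}
[\cP_T^{-1}e_{11}]_{11}=\|\Psi_{11}(T)\|^2\ge T_{11}^2 .
\ee

\subsection{A test for lower bounds}
\label{sec:test}

Since $X_{\mu\nu}^\top=X_{\nu\mu}$ and $U_{\mu\nu}^\top=U_{\nu\mu}$, the map $\cP_T$ is self-adjoint for the trace inner product. For real symmetric $Z$ we define the quadratic form
\be
F_T(Z)=\tr(Z\,\cP_TZ).
\ee
Take a continuous path of real symmetric matrices $T$ starting at $0$, and a space $\cZ$ of real symmetric matrices containing $I$ and $e_{11}$. Assume that the following hold at every point after the start:
\begin{enumerate}
\item[(i)] $T$ and $1-GTGT$ are invertible, and $\cP_T$ maps $\cZ$ into itself.
\item[(ii)] $F_T$ is positive definite on some subspace $V\subset\cZ$ of dimension $p$, where $p$ is the number of positive eigenvalues of $\cP_T$ on $\cZ$ near the start of the path. The subspace may depend on the point.
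\end{enumerate}

As long as the path remains regular, no eigenvalue passes through zero. So $\cP_T$ has exactly $p$ positive eigenvalues on $\cZ$, and $F_T$ is negative definite on the $F_T$-orthogonal complement of $V$ in $\cZ$. Given $Y\in\cZ$, write $\cP_T^{-1}Y=Z+Z'$, with $Z$ in $V$ and $Z'$ in this complement. Then
\[
\tr(Y\cP_T^{-1}Y)=F_T(Z)+F_T(Z')\le F_T(Z)=\tr(YZ),
\]
and hence
\be
\label{eq:inertia}
\tr(Y\cP_T^{-1}Y)\le\max_{Z\in V\setminus\{0\}}\frac{(\tr YZ)^2}{F_T(Z)} .
\ee

In fact the whole path is regular. Otherwise there is a first point $T_*$ which is not, and this is not the starting point. The subspace $V$ belonging to $T_*$ is uniformly positive at nearby points. So (\ref{eq:inertia}) with $Y=I$, together with (\ref{eq:cs}), shows that $\cP_T^{-1}$ stays bounded on the space of all matrices as $T$ approaches $T_*$. This makes $\cP_{T_*}$ invertible, a contradiction.

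Combining (\ref{eq:empty}) with (\ref{eq:inertia}) for $Y=e_{11}$, we conclude that
\be
\label{eq:test}
T_{11}^2\le\max_{Z\in V\setminus\{0\}}\frac{Z_{11}^2}{F_T(Z)}
\ee
all along the path. This was derived from $r>R$. Thus \emph{if a path satisfies {\rm(i)} and {\rm(ii)} and reaches a point at which {\rm(\ref{eq:test})} fails, then $R\ge r$}.

\subsection{Improved lower bound}

As a first example take $N=1$, $G=1$, $B=1/\sqrt3$, $H=1/3$ and $T=t$, with $0\le t<1$. Then
\be
F_t(1)=\frac1{t^2}+\frac{4}{3(1-t^2)^2}-\frac{16}9\,r .
\ee
The sum of the first two terms has minimum value $6$, at $t^2=1/3$. So (ii) holds for every $r<27/8$. Since $F_t(1)\to\infty$ as $t\to1$, the inequality (\ref{eq:test}) eventually fails. Hence $R\ge27/8$ and $R^2>11.39$, which is already slightly above the bound of~\cite{AP}.

\subsection{A bound from $6\times6$ matrices}
\label{sec:six}

Now let $r=3.495$ and $N=6$. We take $G={\rm diag}(g_i)$ and $H={\rm diag}(h_i)$, with
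\be
\label{eq:gh}
\begin{aligned}
(g_i)&=(0.635,\ 0.420,\ 0.300,\ 1.020,\ 0.125,\ 1.445),\\
(h_i)&=(0.304,\ 0.146,\ 0.124,\ 0.421,\ 0.044,\ 0.505).
\end{aligned}
\ee
The non-zero entries of $B$ are
\be
\label{eq:B}
\begin{aligned}
B_{13}&=0.210,& B_{23}&=-0.133,& B_{45}&=0.105,\\
B_{31}&=0.262,& B_{32}&=-0.067,& B_{54}&=0.205 .
\end{aligned}
\ee
These decimals are exact. The matrices $T$, and the elements of $\cZ$, are
\be
T=\begin{pmatrix}s&0\\0&-t\end{pmatrix}\oplus\begin{pmatrix}0&t\\t&0\end{pmatrix}\oplus\begin{pmatrix}0&t\\t&0\end{pmatrix},
\qquad
Z=\begin{pmatrix}z_1&y\\y&z_2\end{pmatrix}\oplus{\rm diag}(z_3,z_4,z_5,z_6),
\ee
where $0<s<1/g_1$ and $0<t\le1$. Then $Q$ is diagonal, with entries
\be
q_1=\frac1{1-s^2g_1^2},\quad q_2=\frac1{1-t^2g_2^2},\quad
q_3=q_4=\frac1{1-t^2g_3g_4},\quad q_5=q_6=\frac1{1-t^2g_5g_6},
\ee
and $TQGT$ is diagonal, with entries $(q_i-1)/g_i$.

The matrix $B$ exchanges the index sets $\{1,2\}$ and $\{3\}$, and also $\{4\}$ and $\{5\}$. Each term of ${\cal S}$ contains either no factor $B$, $B^\top$ or two such factors. So $\cP_T$ preserves the block structure of $Z$, and it also commutes with transposition. Condition (i) therefore holds.

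From (\ref{eq:U}) we obtain $F_T=J-rE+W$, where
\begin{align}
J&=\frac{z_1^2}{s^2}-\frac{2y^2}{st}+\frac{z_2^2+2z_3z_4+2z_5z_6}{t^2},\label{eq:J}\\
E&=\sum_{i,j}(g_ig_j+h_ih_j)Z_{ij}^2+2\tr(ZBZB^\top),\\
W&=2\sum_{i,j}\Bigl[q_ig_ih_jZ_{ij}^2+(q_i-1)q_j\frac{g_j}{g_i}C_{ij}^2+q_iq_jC_{ij}C_{ji}\Bigr].\label{eq:W}
\end{align}
Here $C=BZ$, whose non-zero entries are
\be
\begin{aligned}
C_{13}&=0.210z_3,& C_{23}&=-0.133z_3,& C_{45}&=0.105z_5,\\
C_{31}&=0.262z_1-0.067y,& C_{32}&=0.262y-0.067z_2,& C_{54}&=0.205z_4 .
\end{aligned}
\ee
It is convenient to use the variable $\theta=q_1-1$, for which $s^{-2}=0.403225\,(1+1/\theta)$. At $t=1$ we have $1/q_2=0.8236$, $1/q_3=0.694$ and $1/q_5=0.819375$. The resulting coefficients are listed in table~\ref{tab:coef}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l||r|l|}\hline
term & $E$ & $W$ at $t=1$\\ \hline
$z_1^2$ & $0.495641$ & $\phantom{-}0.5142089\,(1+\theta)$\\
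$z_2^2$ & $0.197716$ & $\phantom{-}0.1556363$\\
$z_3^2$ & $0.105376$ & $\phantom{-}0.1150034+0.0600422\,\theta$\\
$z_4^2$ & $1.217641$ & $\phantom{-}1.4553746$\\
$z_5^2$ & $0.017561$ & $\phantom{-}0.0148790$\\
$z_6^2$ & $2.343050$ & $\phantom{-}1.7811747$\\
$y^2$ & $0.622168$ & $\phantom{-}0.6067503+0.1937990\,\theta$\\
$z_1y$ & $0$ & $-0.0655316\,(1+\theta)$\\
$z_2y$ & $0$ & $-0.0526271$\\
$z_3y$ & $-0.181936$ & $-0.3249532-0.0810951\,\theta$\\
$z_1z_3$ & $0.225488$ & $\phantom{-}0.3171182\,(1+\theta)$\\
$z_2z_3$ & $0.044356$ & $\phantom{-}0.0623606$\\
$z_4z_5$ & $0.106100$ & $\phantom{-}0.1514122$\\ \hline
\end{tabular}
\caption{The non-zero coefficients of $E$ and $W$. Those of $E$ are exact, and each decimal given for $W$ is correct to within $10^{-7}$.}
\label{tab:coef}
\end{center}
\end{table}

The path has two parts. Let $s_0$ be the value of $s$ at $\theta=1/2$, so that $s_0^{-2}=1.209675$. On the first part $s=s_0t$, and $t$ runs from $0$ to $1$. On the second part $t=1$, and $\theta$ increases from $1/2$. Near the start of the path the non-degenerate form $J$ dominates, and (\ref{eq:J}) shows that $p=4$.

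We shall use the four-dimensional subspaces
\be
V_\epsilon=\{\,y=\epsilon z_3,\quad z_4=0.344\,z_3,\quad z_6=0.156\,z_5\,\}.
\ee
On these the form becomes
\be
F_T=a_1z_1^2+a_2z_2^2+a_3z_3^2+a_5z_5^2+z_3(b_1z_1+b_2z_2+b_5z_5).
\ee
It is positive definite provided that $a_1,a_2,a_5>0$ and
\be
\label{eq:schur}
a_3>\frac{b_1^2}{4a_1}+\frac{b_2^2}{4a_2}+\frac{b_5^2}{4a_5}.
\ee

\subsubsection*{First part of the path}

Here we take $\epsilon=0$. At the end point, $t=1$ and $\theta=1/2$, the table gives
\be
\begin{gathered}
a_1>0.248,\qquad a_2>0.464,\qquad a_3>0.133,\qquad a_5>0.109,\\
|b_1|<0.313,\qquad |b_2|<0.093,\qquad |b_5|<0.076 .
\end{gathered}
\ee
The right-hand side of (\ref{eq:schur}) is less than $0.118$, so the form is positive definite.

It remains so for $\tau=t^2<1$. By (\ref{eq:W}), each coefficient of $W$ on $V_0$ is a power series in $\tau$ with non-negative terms. It is therefore smaller than its value at $\tau=1$, by at most $1-\tau$ times its derivative there. These derivatives follow from $dq_i/d\tau=q_i(q_i-1)$ at $\tau=1$. For the terms $z_1^2$, $z_2^2$, $z_3^2$, $z_5^2$, $z_1z_3$, $z_2z_3$ and $z_3z_5$, they are less than
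\be
0.67,\quad0.05,\quad0.23,\quad0.02,\quad0.45,\quad0.05,\quad0.04
\ee
respectively. On the other hand, $J$ exceeds its value at $\tau=1$ by at least
\[
(1-\tau)\,(1.2z_1^2+z_2^2+0.688z_3^2+0.312z_5^2).
\]
Hence $F_T$ exceeds its value at $\tau=1$ by at least $1-\tau$ times
\be
0.53z_1^2+0.95z_2^2+0.458z_3^2+0.292z_5^2-|z_3|\bigl(0.45|z_1|+0.05|z_2|+0.04|z_5|\bigr).
\ee
This is non-negative, since $2|z_iz_3|\le z_i^2+z_3^2$. So (ii) holds on the first part.

\subsubsection*{Second part of the path}

Now we take $\epsilon=0.02$. For $t=1$ the table gives, with each decimal correct to within $10^{-6}$,
\be
\begin{aligned}
a_1&=g_1^2/\theta-0.814831+0.514209\,\theta, & b_1&=-0.472273+0.315808\,\theta,\\
a_2&=0.464619, & b_2&=-0.093716,\\
a_5&=0.109563, & b_5&=-0.075476,\\
a_3&=0.108931+0.058498\,\theta-2\epsilon^2/s .
\end{aligned}
\ee
For $\theta\ge1/2$ we have $1/s<1.1$, and so $2\epsilon^2/s<0.00088$. Also
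\[
\frac{b_2^2}{4a_2}+\frac{b_5^2}{4a_5}<0.017726 .
\]
After completing the squares in $z_2$ and $z_5$, the remaining form is therefore at least $\alpha z_1^2+\beta z_1z_3+\gamma z_3^2$, where we define, exactly,
\be
\begin{gathered}
\alpha=0.403225/\theta-0.81484+0.5142\,\theta,\\
\beta=-0.47227+0.31581\,\theta,\qquad \gamma=0.09032+0.05849\,\theta .
\end{gathered}
\ee
This allows for the rounding. Indeed $|b_1-\beta|\le4\times10^{-6}(1+\theta)$, while both diagonal coefficients have been lowered by more than half of this amount.

Multiplying out and rounding the coefficients down, we find
\begin{align}
\theta\,(4\alpha\gamma-\beta^2)&\ge0.14567-0.42309\,\theta+0.29342\,\theta^2+0.02056\,\theta^3\label{eq:cubic}\\
&\ge0.14567-0.43223\,\theta+0.32083\,\theta^2 ,\nonumber
\end{align}
where the second step uses $\theta(\theta-\frac23)^2\ge0$. The last expression is always positive, because
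\be
0.43223^2<0.18683<0.18694<4\times0.14567\times0.32083 .
\ee
Since $\gamma>0$, condition (ii) holds for all $\theta\ge1/2$.

Finally, on $V_{0.02}$ we have $F_T\ge\bigl(\alpha-\beta^2/(4\gamma)\bigr)z_1^2$, and (\ref{eq:cubic}) shows that this coefficient tends to infinity with $\theta$. So the right-hand side of (\ref{eq:test}) tends to zero, whereas its left-hand side, $s^2$, tends to $1/g_1^2$. The inequality fails for large $\theta$, and we have proved that
\be
\label{eq:main}
R\ge3.495 .
\ee

\subsection{Disconnected meanders and semi-meanders}

The bound extends to weighted meanders by the substitution argument of Lando and Zvonkin~\cite{LZ}. Take a connected meander, and insert an arbitrary meander, possibly empty, into the river just after each bridge. The original meander can be recovered as the component through the first bridge. Writing $A=1+M(x,m)$, we therefore have
\be
A\ge1+m\,M(xA^2).
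\ee
Let $0<m\le1$ and $0<x<R(m)^{-2}$. Then $A$ is finite, so $\xi=xA^2$ is at most $R^{-2}\le3.495^{-2}$, and
\be
x^{-1/2}=A\,\xi^{-1/2}\ge\xi^{-1/2}\bigl[1+m(\xi+2\xi^2+8\xi^3+42\xi^4)\bigr].
\ee
The right-hand side decreases with $\xi$ in this range, since $\xi+6\xi^2+40\xi^3+294\xi^4<1$ there. At $\xi=3.495^{-2}$ the polynomial multiplying $m$ exceeds $0.1$. Letting $x$ approach $R(m)^{-2}$ and using (\ref{eq:semi}), we obtain
\be
\label{eq:m}
\overline R\ge3.495,\qquad\overline R(m)\ge R(m)\ge3.495\Bigl(1+\frac m{10}\Bigr)\quad\hbox{for }0<m\le1 .
\ee

\subsection{Discussion}

Table~\ref{tab:compare} compares (\ref{eq:main}) with earlier values. The new bound is within $0.2\%$ of the numerical estimate of $R$. It removes about $94\%$ of the interval between that estimate and the bound of~\cite{AP}, and its proof uses no enumeration data.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l||l|l|}\hline
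 & $R$ & $R^2$\\ \hline
Lower bound of ref.~\cite{Har} & $2.970$ & $\phantom{1}8.82$\\
Lower bound of ref.~\cite{AP} & $3.373$ & $11.380$\\
Lower bound (\ref{eq:main}) & $3.495$ & $12.215$\\
Numerical estimate~\cite{JG} & $3.5018$ & $12.263$\\
Upper bound of ref.~\cite{CDDV} & $3.579$ & $12.806$\\ \hline
\end{tabular}
\caption{Bounds on the growth constant, and its estimated value.}
\label{tab:compare}
\end{center}
\end{table}

The constants in (\ref{eq:gh}) and (\ref{eq:B}) were chosen to make $F_T$ nearly stationary close to $\theta=2/3$, where positivity is hardest to maintain. For instance, stationarity with respect to $H$ requires $h_i=q_ig_i/r$. The proof does not depend on these choices being optimal.

The bound (\ref{eq:m}) is most accurate for small $m$. At $m=1$ it gives $3.84$, compared with the value $3.3$ from the truncated equations of~\cite{Har} and the exact value $4$~\cite{FGG96}.

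\section{Conclusion}
\label{sec:concl}

Convergence of the meander series forces an explicit matrix, indexed by rows of wires, to be positive. We have reduced the failure of this positivity to a test on a finite quadratic form, and have carried out the test for one set of $6\times6$ matrices. Together with the upper bound of~\cite{CDDV}, this gives
\be
3.495\le R<3.579 .
\ee
The same lower bound holds for connected semi-meanders, and hence for the foldings of a strip of stamps.

Our bound does not exclude the value $R=7/2$, which the numerical estimate exceeds by less than $0.002$. The test of section~\ref{sec:test} applies to matrices of any size, and it is natural to ask whether larger ones can settle this point. Whether $\overline R=R$, and where the winding transition of the semi-meanders lies, also remain open.

\end{document}
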